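\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Orbital measures in every Lie type]{The dimension of a sum of orbits and the absolute continuity of convolutions of orbital measures in every Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

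\begin{abstract}
Let $G$ be a compact, connected, simple Lie group with Lie algebra $\g$. When $\g$ is classical, Gupta and Hare determined which convolutions of orbital measures on $\g$ are absolutely continuous, apart from one family of pairs in type $D_n$. On the group itself, a full answer was known in types $A_n$ and $B_n$.

Here $G$ has any type. We prove an exact formula, in terms of annihilating roots, for the dimension of any sum of adjoint orbits and any product of conjugacy classes. It shows that a sufficient condition of Wright for absolute continuity is also necessary. We then list the absolutely continuous convolutions on every compact simple Lie algebra and Lie group, with no case left open. We also determine when the sum or product contains a regular element, and prove that every convolution of orbital measures on $G$ is either singular or in $L^2$.
\end{abstract}

\maketitle

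\section{Introduction}

Let $G$ be a compact, connected, simple Lie group with Lie algebra $\g$. Each adjoint orbit in $\g$, and each conjugacy class in $G$, carries a unique invariant probability measure, called an orbital measure. These measures are singular, but Ragozin \cite{Ra} showed that a convolution of $\dim G$ non-trivial ones is absolutely continuous. The least absolutely continuous convolution power of a single orbital measure was found in \cite{GHAdv}, \cite{GHS} and \cite{HJSY}. For the exceptional types, the least number of factors that always suffices was found in \cite{HS}.

Less is known about a prescribed tuple of different orbits. Wright \cite{Wr} solved the problem for $su(n)$ and $SU(n)$. He used a sufficient condition for absolute continuity that is valid in all types, and remarked that he knew of no case where it fails to be sharp. Gupta and Hare \cite{GH} solved the problem for the classical Lie algebras, except for the pairs of type $(SU(n),SU(n-1))$ in $D_n$, $n\ge6$, which they conjectured to be singular. They also left open the exceptional Lie algebras, and the conjugacy classes whose annihilating roots do not come from the Lie algebra. Hare \cite{Ha} later settled the groups of type $B_n$ and proposed a conjecture for types $C_n$ and $D_n$.

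In this paper we solve the problem for all compact simple Lie algebras and Lie groups. Theorem \ref{formula} answers a finer question: it gives the dimension of the sum of the orbits, or of the product of the classes, as a minimum over Levi subsystems. Its statement and proof do not depend on the Lie type, and it contains the converse of Wright's theorem. Theorem \ref{main} makes the criterion explicit in each type. In particular, it proves the conjecture of Gupta and Hare. No computer calculation is used.

There are two further results. Gupta and Hare asked which sums of orbits contain a matrix with distinct eigenvalues, and we answer this. Hare and He \cite{HH} proved that a convolution of orbital measures on $\g$ is singular or in $L^2$, and left the same statement on $G$ open. We prove it in Theorem \ref{Ltwo}.

As in \cite{Wr}, we start from the stabilizers of the diagonal action on the product of the orbits. The main new step is a lower bound for the generic stabilizer, obtained from the slice theorem at a well chosen fixed point of a torus. Reading off principal stabilizers from weights is a classical method (see \cite{Hs}), and our comparison of second moments is the index method of Andreev, Vinberg and Elashvili \cite{AVE}. In types $E_n$ we add a comparison of fourth moments. For modules and Grassmannians of simple algebraic groups, a criterion of the same shape as Theorem \ref{formula}(ii) was observed by Guralnick and Lawther \cite{GL} as a consequence of their classification. The related problem of topological generation by conjugacy classes is studied in \cite{BGG}.

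Section 2 fixes notation and Section 3 states the main results. Section 4 proves the lower bound and applies it to the singular tuples. Section 5 proves Theorem \ref{formula} and Section 6 completes the proof of Theorem \ref{main}. The applications are in Section 7.

\section{Notation and Background}

\subsection{Notation}

Fix a maximal torus $T$ with Lie algebra $\ft$, root system $\Phi$ and Weyl group $W$. Roots are real linear forms on $\ft$. We identify them with vectors by an invariant inner product for which long roots have squared length $2$. The Coxeter number is $h=|\Phi|/\rank\Phi$.

We treat the algebra and the group together. Throughout, $L\ge2$ and $x_1,\dots,x_L$ are either non-zero elements of $\ft$ or non-central elements of $T$. Let $O_i$ be the adjoint orbit or conjugacy class of $x_i$, and $\mu_{x_i}$ its orbital measure. Put
\[
\mu=\mu_{x_1}*\cdots*\mu_{x_L},\qquad M=O_1\times\cdots\times O_L .
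\]
Let $F$ be the addition map $M\to\g$ or the multiplication map $M\to G$. Its image $\cS$ is the support of $\mu$ and is a semialgebraic set. We call the tuple $(x_1,\dots,x_L)$ absolutely continuous, or singular, if $\mu$ is. An element of $\g$ or $G$ is regular if its centralizer has dimension $\rank G$.

The group $G$ acts diagonally on $M$. We write $\g_y$ for the Lie algebra of the stabilizer of a point $y$, whether $y$ lies in $M$, $\g$ or $G$. We use the slice theorem and the principal orbit theorem \cite{Br}. The principal points form a dense open subset of $M$, and their slice representations are trivial. Their stabilizer algebras are all conjugate to one algebra $\fs$, and every $\g_y$, $y\in M$, contains a conjugate of $\fs$.

\subsection{Annihilating roots}

The annihilating roots of $x$ form the subsystem
\[
\Phi_x=\{\alpha:\alpha(x)=0\}\quad(x\in\ft),\qquad
\Phi_x=\{\alpha:e^{\alpha}(x)=1\}\quad(x\in T).
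\]
Put $\Phi_i=\Phi_{x_i}$ and $\cN_i=\Phi\setminus\Phi_i$, so that $\dim O_i=|\cN_i|$. Up to $W$, the system $\Phi_x$ has a base consisting of a proper subset of the nodes of the extended Dynkin diagram (see \cite{BS}).

A \emph{Levi subsystem} is a set $\Psi\subseteq\Phi$ with $\Psi=\Phi\cap\operatorname{span}\Psi$. These are the systems $\Phi_Z$ with $Z\in\ft$. Those of corank one come from the $W$-conjugates of the fundamental coweights. For a Levi subsystem $\Psi$ put
\[
\delta(\Psi)=\sum_{i=1}^L\min_{w\in W}|w\cN_i\setminus\Psi|-|\Phi\setminus\Psi|.
\]
Given $Z\in\ft$, $w_1,\dots,w_L\in W$ and $j>0$, we count the roots at level $j$:
\[
\nu(j)=|\{\alpha\in\Phi:\alpha(Z)=j\}|,\qquad
\nu_i(j)=|\{\alpha\in w_i\cN_i:\alpha(Z)=j\}|.
\]
We write $\nu=\sum_{j>0}\nu(j)$ and $\nu_i=\sum_{j>0}\nu_i(j)$.

\subsection{Type of an Element}

If $X\in\ft$ and $\varepsilon>0$ is small, then $\exp\varepsilon X$ has the same annihilating roots as $X$. The notions below are defined for $x\in T$, and are applied to $X\in\ft$ through $\exp\varepsilon X$.

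For the classical types we use the models $SU(N)$, $N\ge2$; $Sp(n)$, $N=2n\ge4$; and $SO(N)$, $N\ge7$, $n=\lfloor N/2\rfloor$. Let $m(\lambda)$ be the multiplicity of $\lambda$ as an eigenvalue of $x$ on $\mathbb C^N$. In $SU(N)$, an element with multiplicities $s_1,\dots,s_t$ has type $SU(s_1)\times\cdots\times SU(s_t)$. In the other groups put $J=\lfloor m(1)/2\rfloor$ and $K=m(-1)/2$, and let $s_1,\dots,s_t$ be the multiplicities of the eigenvalues in the open upper half plane. The type of $x$ in $Sp(n)$, $SO(2n+1)$ or $SO(2n)$ is, respectively,
\[
C_J\times C_K,\quad B_J\times D_K\quad\text{or}\quad D_J\times D_K,
\]
multiplied by $SU(s_1)\times\cdots\times SU(s_t)$. Factors without roots are omitted. In the exceptional groups the type of $x$ is the Cartan type of $\Phi_x$.

When $\Phi$ is simply laced, $h(x)$ denotes the largest Coxeter number of an irreducible component of $\Phi_x$, with $h(x)=0$ if $\Phi_x$ is empty. The extended diagrams give the possible components of $\Phi_x\ne\Phi$:
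\begin{equation}\label{components}
\begin{array}{lll}
E_6\ (h=12):& A_1,\dots,A_5,\ D_4,\ D_5,& \text{so } h(x)\le8;\\
E_7\ (h=18):& A_1,\dots,A_7,\ D_4,D_5,D_6,\ E_6,& \text{so } h(x)\le12;\\
E_8\ (h=30):& A_1,\dots,A_8,\ D_4,\dots,D_8,\ E_6,\ E_7,& \text{so } h(x)\le18.
\end{array}
\end{equation}
Recall that $h(A_l)=l+1$ and $h(D_l)=2l-2$.

\subsection{Counting roots}\label{counting}

In $SU(N)$, a fundamental coweight $Z$ has two eigenspaces $U$ and $V$, and the roots positive on $Z$ are the weights of $U\otimes V^*$, at level $1$. In $SO(N)$ and $Sp(n)$, a fundamental coweight is a multiple of $Z=(1,\dots,1,0,\dots,0)$ or, in type $D_n$, of $Z=(1,\dots,1,-1)$. Such a $Z$ gives an eigenspace decomposition $\mathbb C^N=U\oplus U^*\oplus V$ with $V=\ker Z$. The roots at level $1$ are the weights of $U\otimes V$. Those at level $2$ are the weights of $\Lambda^2U$ for $SO(N)$ and of $S^2U$ for $Sp(n)$.

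In all cases put $k=\dim U$ and $p=\dim V$. For a fixed $i$, let $a_\lambda$ and $b_\lambda$ be the multiplicities of $\lambda$ as an eigenvalue of $w_ix_i$ on $U$ and on $V$. Then
\begin{equation}\label{levelone}
\nu(1)=kp,\qquad \nu_i(1)=kp-\sum_\lambda a_\lambda b_\lambda .
\end{equation}
In $SO(N)$ (upper signs) and $Sp(n)$ (lower signs) we have $b_\lambda=b_{\bar\lambda}$, $m(\lambda)=a_\lambda+a_{\bar\lambda}+b_\lambda$, and
\begin{equation}\label{leveltwo}
\nu(2)=\frac{k(k\mp1)}2,\qquad
\nu_i(2)=\nu(2)-\sum_{\lambda=1,-1}\frac{a_\lambda(a_\lambda\mp1)}2-\sum_{\operatorname{Im}\lambda>0}a_\lambda a_{\bar\lambda}.
\end{equation}

Now let $\Phi$ be simply laced and let $\Xi$ be an irreducible subsystem. Then $\sum_{\alpha\in\Xi}\alpha(Z)^2=2h(\Xi)|Z_\Xi|^2$, where $Z_\Xi$ is the projection of $Z$ on the span of $\Xi$. Indeed, both sides are $W(\Xi)$-invariant quadratic forms on that span, with the same trace. Hence
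\begin{equation}\label{second}
\sum_jj^2\nu(j)=h|Z|^2,\qquad \sum_jj^2\nu_i(j)\ge(h-h(x_i))|Z|^2 .
\end{equation}
If $h(x_i)>0$, equality holds exactly when $Z$ lies in the span of the components of $w_i\Phi_i$ with Coxeter number $h(x_i)$. Suppose in particular that $Z$ is a root and that each $w_i$ is chosen so that $Z$ belongs to such a component. Then $\nu(2)=1$ and $\nu_i(2)=0$, so
\begin{equation}\label{theta}
\nu=2h-3,\qquad \nu_i=2(h-h(x_i)).
\end{equation}

\section{Statement of the Main Results}

\subsection{Eligible and Exceptional Tuples}

We keep the terminology of \cite{GH}, but adapt the definitions to cover all groups. With $\lambda$ running over the eigenvalues of $x$, put
\[
r(x)=\begin{cases}
\min_\lambda\,(N-m(\lambda))&\text{in } SU(N) \text{ and } Sp(n),\\
\min_\lambda\,(N-m(\lambda)-\epsilon_\lambda)&\text{in } SO(N),\\
h-h(x)&\text{in } E_6,E_7,E_8,
\end{cases}
\]
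where $\epsilon_\lambda=0$ for real $\lambda$ and $\epsilon_\lambda=1$ otherwise. In $Sp(n)$ we also put
\[
c(x)=\binom{n+1}2-\binom{J+1}2-\binom{K+1}2-\sum_{l=1}^t\Big\lfloor \frac{s_l^2}4\Big\rfloor .
\]

\begin{definition}
The tuple $(x_1,\dots,x_L)$ is \textbf{eligible} if $\sum_ir(x_i)$ is at least $N$ in $SU(N)$ and $Sp(n)$, at least $N-1$ in $SO(N)$, and at least $h$ in $E_6,E_7,E_8$. In $F_4$ and $G_2$ every tuple is eligible.
\end{definition}

\begin{definition}\label{exceptional}
The tuple is \textbf{exceptional} if, up to order, it is one of the following.
\begin{itemize}
\item[(a)] In $SU(2n)$, $n\ge2$: a pair with both elements of type $SU(n)\times SU(n)$.
\item[(b)] In $SO(2n)$: a pair of type $(SU(n),SU(n-1))$ or, for even $n$, of type $(SU(n),D_{n/2}\times D_{n/2})$.
\item[(c)] In $SO(8)$: a pair of type $(SU(4),D_2\times SU(2))$; a pair of type $(SU(4),SU(2)\times SU(2))$ with $\Phi_2$ $W$-conjugate to a subset of $\Phi_1$; or a triple of elements of type $SU(4)$ with $W$-conjugate $\Phi_i$.
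\item[(d)] In $Sp(n)$: an eligible tuple with $\sum_ic(x_i)\le\binom{n+1}2$.
\item[(e)] In $E_6$: a pair where $\Phi_1$ and $\Phi_2$ both have a component $A_5$. In $E_7$: a pair where $\Phi_1$ has a component $D_6$ and $\Phi_2$ has type $A_7$.
\item[(f)] In $F_4$: a pair where $\Phi_1$ has type $B_4$ and $|\Phi_2|\ge10$; or a triple of elements of type $B_4$.
\item[(g)] In $G_2$: a pair of type $(A_2,A_2)$ or $(A_2,A_1\times A_1)$.
\end{itemize}
\end{definition}

\subsection{Main Results}

\begin{theorem}\label{formula}
Let $G$ be any compact, connected, simple Lie group. Let $\cS$ be the sum of the adjoint orbits, or the product of the conjugacy classes, of $x_1,\dots,x_L$.

\textup{(i)} With $\Psi$ ranging over all Levi subsystems, including $\emptyset$ and $\Phi$,
\[
\dim\cS=\min_\Psi\Big(\rank\Psi+|\Psi|+\sum_{i=1}^L\min_{w\in W}|w\cN_i\setminus\Psi|\Big).
\]

\textup{(ii)} The measure $\mu$ is absolutely continuous if and only if $\delta(\Psi)>0$ for every Levi subsystem $\Psi$ of corank one.

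\textup{(iii)} The set $\cS$ contains a regular element if and only if $\delta(\Psi)\ge0$ for every Levi subsystem $\Psi$ of corank one.
\end{theorem}

The ``if'' part of (ii) is Wright's theorem \cite[Thm.~1.3]{Wr}.

\begin{theorem}\label{main}
In every compact simple Lie algebra, and in every compact, connected, simple Lie group, $\mu_{x_1}*\cdots*\mu_{x_L}$ is absolutely continuous if and only if $(x_1,\dots,x_L)$ is eligible and not exceptional. In that case $\cS$ has non-empty interior. Otherwise $\cS$ has measure zero.
\end{theorem}

\begin{remark}
Type $A_n$ is due to Wright \cite{Wr}. The classical Lie algebras, apart from the first pair in (b) with $n\ge6$, are due to Gupta and Hare \cite{GH}. The groups of type $B_n$ are due to Hare \cite{Ha}. Our proof covers these cases again, except that we quote the main theorem of \cite{GH} for the following fact:
\begin{itemize}
\item[($*$)] in $so(8)$, a tuple of type $(SU(4),D_2\times SU(2))$, $(SU(4),SU(2)\times SU(2))$ or $(SU(4),SU(4),SU(4))$ is singular exactly when it is listed in (c).
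\end{itemize}
\end{remark}

\begin{remark}
The Lie algebra $sp(n)$ has no exceptional tuples \cite{GH}, but the group has infinite families of them. In $Sp(2l)$, an element of type $C_l\times C_l$ forms an exceptional pair with any element of type $C_l\times C_l$, $C_l\times C_{l-1}$ or $SU(2l)$. Other examples are the pair $(C_{l+1}\times C_l,\,C_l\times C_l)$ in $Sp(2l+1)$ and three elements of type $C_2\times C_1$ in $Sp(3)$.
\end{remark}

The link with stabilizers is known; see \cite{Ra}, \cite[\S2]{Wr} and \cite{GH}.

\begin{proposition}\label{key}
For $y\in M$ the image of $dF_y$, translated to $\g$, is $\g_y^\perp$. Hence $\dim\cS=\dim G-\dim\fs$. If $\fs=0$, then $\mu$ is absolutely continuous and $\cS$ has non-empty interior. If $\fs\ne0$, then $\cS$ has measure zero.
\end{proposition}

\begin{proof}
In the algebra the image is $\sum_i[\g,y_i]$, which is orthogonal to exactly the elements commuting with every $y_i$. In the group, after right translation, it is
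\[
\sum_i\Ad(y_1\cdots y_{i-1})(1-\Ad y_i)\g .
\]
A vector is orthogonal to the first summand exactly when $y_1$ fixes it. It is then orthogonal to the second exactly when $y_2$ fixes it, and so on.

The dimension of $\cS$ is the maximal rank of $F$. If $\fs=0$, the analytic map $F$ is a submersion off a null set, so it carries the invariant measure on $M$ to an absolutely continuous measure. If $\fs\ne0$, apply Sard's theorem.
\end{proof}

The algebra $\g_y$ is an intersection of conjugates of the $\g_{x_i}$, so $\fs$ depends only on $\Phi_1,\dots,\Phi_L$. In proving Theorem \ref{main} we may therefore assume that $x_i\in T$, use the matrix models, and apply ($*$) in the group.

\section{Tuples That Are Not Absolutely Continuous}

\subsection{A lower bound for the principal stabilizer}

For a subspace $\fc\subseteq\ft$, let $G^{\fc}$ be its centralizer. This group is connected and contains $T$.

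\begin{lemma}\label{fixed}
The connected components of the set of points of $M$ fixed by $\fc$ are the sets
\[
P_w=G^{\fc}\cdot(w_1x_1)\times\cdots\times G^{\fc}\cdot(w_Lx_L),\qquad w\in W^L .
\]
At $y\in P_w$, the non-zero weights of $\fc$ on $T_yM\otimes\mathbb C$ are the non-zero restrictions to $\fc$ of the roots in $w_1\cN_1,\dots,w_L\cN_L$, counted with multiplicity.
\end{lemma}

\begin{proof}
If $y_i\in O_i$ is fixed by $\fc$, it lies in $G^{\fc}$ or in its Lie algebra. So it is $G^{\fc}$-conjugate to an element of $T$ or $\ft$, and that element belongs to $Wx_i$. The finitely many sets $P_w$ are compact and connected, and any two are equal or disjoint. The weights of $T$ on the tangent space to $O_i$ at $w_ix_i$ are the roots in $w_i\cN_i$. Moving the point by $G^{\fc}$ does not change the weights of $\fc$.
\end{proof}

\begin{proposition}\label{lower}
For every Levi subsystem $\Psi$,
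\[
\dim\fs\ \ge\ \max(\corank\Psi,\ \rank\fs)-\delta(\Psi).
\]
\end{proposition}

\begin{proof}
Let $\fc=\Psi^\perp\subseteq\ft$. For an orthogonal $\fc$-module $E$, write $E^{\fc}$ for the fixed subspace and $E'$ for its orthogonal complement. Choose $w_i$ attaining the minima in $\delta(\Psi)$. Among the points of $P_w$, choose $y$ so that $\fh=\g_y$ has the least dimension. Note that $\fc\subseteq\fh$.

Let $E$ be the normal space at $y$ to the orbit $G\cdot y$, for an invariant metric. Then $T_yM\cong\g/\fh\oplus E$, so Lemma \ref{fixed} gives
\[
\dim E'=\sum_i|w_i\cN_i\setminus\Psi|-\dim\g'+\dim\fh'=\delta(\Psi)+\dim\fh'.
\]
By the slice theorem, for small $v\in E$ the stabilizer algebra of $\exp_yv$ is $\fh_v=\{Y\in\fh:Yv=0\}$. If $v\in E^{\fc}$, then $\exp_yv\in P_w$, and the choice of $y$ forces $\fh_v=\fh$. Thus $\fh$ annihilates $E^{\fc}$. Since $\fh$ acts by skew-symmetric maps, it maps all of $E$ into $E'$. For every $v\in E$ we therefore have
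\[
\dim\fh_v\ge\dim\fh-\dim E'=\dim\fh^{\fc}-\delta(\Psi).
\]
Principal points are dense, so this applies to some $\fh_v$ conjugate to $\fs$. Finally, $\fh^{\fc}$ contains a maximal abelian subalgebra of $\fh$. Hence $\dim\fh^{\fc}\ge\rank\fh$, and $\rank\fh$ is at least both $\dim\fc$ and $\rank\fs$.
\end{proof}

\begin{corollary}\label{test}
If $\sum_i\nu_i\le\nu$ for some $Z\ne0$ and some $w_1,\dots,w_L$, then the tuple is singular. If the inequality is strict, then $\fs$ is not abelian.
\end{corollary}

\begin{proof}
Take $\Psi=\Phi_Z$. Then $\corank\Psi\ge1$ and $\delta(\Psi)\le2(\sum_i\nu_i-\nu)$.
\end{proof}

A second test is often quicker.

\begin{lemma}\label{dimension}
If $\sum_i\dim O_i<\dim G+\rank G$, then the tuple is singular.
\end{lemma}

\begin{proof}
Otherwise there is $y\in M$ with $\g_y=0$, and $\ker dF_y$ has dimension $\dim M-\dim G$. The centralizer of $F(y)$ has dimension at least $\rank G$. Its orbit through $y$ has the same dimension and lies in a fibre of $F$. Hence $\dim M-\dim G\ge\rank G$.
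\end{proof}

\subsection{Tuples that are not eligible}

\begin{lemma}\label{noteligible}
A tuple that is not eligible is singular.
\end{lemma}

\begin{proof}
In the classical groups take $Z$ as in \S\ref{counting} with $k=1$. Choose $w_i$ so that the eigenvalue of $w_ix_i$ on $U$ attains the minimum defining $r(x_i)$. (In $SO(2n+1)$ that minimum is never attained at a simple eigenvalue $1$.) By (\ref{levelone}) and (\ref{leveltwo}), $\nu_i=r(x_i)$. Also $\nu=N-2$ in $SO(N)$ and $\nu=N-1$ in the other groups. Corollary \ref{test} applies.

In $E_6,E_7,E_8$ we have $r(x)\ge h/3$ by (\ref{components}). So a tuple that is not eligible is a pair with $h(x_1)+h(x_2)\ge h+1$. If this sum is at least $h+2$, then (\ref{theta}) gives $\nu_1+\nu_2\le2h-4<\nu$, and Corollary \ref{test} applies. If the sum is $h+1$, then by (\ref{components}) the pair has components $(E_6,A_6)$ in $E_7$ or $(D_5,A_4)$ in $E_6$. In the first case $\dim M\le54+84<133+7$, and Lemma \ref{dimension} applies.

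For the second case, recall that the subsystems of type $D_5$ in $E_6$ form one $W$-orbit, as do those of type $A_4$ \cite{Ca}. Number the simple roots as in \cite{Bo} and let $Z$ be the first fundamental coweight, so that $\nu=16$. The roots $\alpha_1+\alpha_3,\alpha_2,\alpha_4,\alpha_5,\alpha_6$ are a base of a subsystem $D_5$. In standard coordinates for this subsystem, $Z$ projects to $(\frac12,\dots,\frac12)$, so it is positive on $10$ of the roots. It is positive on $6$ roots of the subsystem $A_4$ with base $e_1-e_2$, $e_2+e_3$, $e_3-e_4$, $e_4-e_5$. Thus we can arrange that $\nu_1+\nu_2\le6+10=\nu$.
\end{proof}

\subsection{Exceptional tuples}

\begin{lemma}\label{excsing}
Every exceptional tuple is singular.
\end{lemma}

\begin{proof}
We follow the list in Definition \ref{exceptional}, using Corollary \ref{test} and Lemma \ref{dimension}.

(a) Take $k=2$, with both eigenvalues of each $w_ix_i$ occurring on $U$. Then $\nu_1=\nu_2=N-2$ and $\nu=2(N-2)$.

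(b) Here $\dim G+\rank G=2n^2$. Orbits of type $SU(n)$, $SU(n-1)$ and $D_{n/2}\times D_{n/2}$ have dimensions $n^2-n$, $n^2+n-2$ and $n^2$. So $\dim M<2n^2$ for both pairs.

(c) This is part of ($*$).

(d) Take $k=n$. Then $\nu=\binom{n+1}2$. The numbers $a_1=J$, $a_{-1}=K$ and $a_\lambda+a_{\bar\lambda}$ do not depend on $w_i$, while sign changes split each $s_l$ arbitrarily. So (\ref{leveltwo}) gives
\begin{equation}\label{cmin}
\min_{w_i}\nu_i=c(x_i)\qquad(k=n).
\end{equation}

(e) In $E_7$ we have $\dim M\le66+70<140$. In $E_6$ let $Z=\beta+\gamma$, where $\beta,\gamma$ are orthogonal roots. The roots orthogonal to $\beta$ form a system $A_5$, so $W$ is transitive on such pairs. We may thus choose $w_i$ so that the component $A_5$ of $w_i\Phi_i$ contains $\beta$ and $\gamma$. In its coordinates $Z=(1,1,0,0,-1,-1)$, which is positive on $12$ of its roots. Writing $Z=(2,0,0,0,0)$ in the coordinates of a subsystem $D_5$ shows that $Z$ is conjugate to the sum of the two minuscule coweights. So $\Phi_Z$ has type $D_4$ and $\nu=36-12=24$. Hence $\nu_1+\nu_2\le12+12=\nu$.

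(f) For the pairs, $\dim M\le16+38<52+4$. For the triple let $Z$ be a long root. Then $\nu=15$, and each $\nu_i=4$ by the table in \S\ref{FG}.

(g) Here $\dim M\le6+8<14+2$.
\end{proof}

\section{Proving Absolute Continuity: Main Ideas}

\subsection{The structure at a principal point}

Proposition \ref{lower} turns out to be sharp when $\Psi^\perp$ is a maximal abelian subalgebra of $\fs$.

\begin{proposition}\label{principal}
Let $y\in M$ be a principal point, and write $\fs=\g_y$.

\textup{(i)} Let $Z\in\fs\cap\ft$, and choose $w$ with $y\in P_w$ for the line $\mathbb RZ$. Let $d_j$ be the multiplicity of the eigenvalue $\sqrt{-1}\,j$ of $\ad Z$ on $\fs\otimes\mathbb C$. Then
\begin{equation}\label{identity}
\sum_i\nu_i(j)=\nu(j)-d_j\qquad\text{for every } j>0 .
\end{equation}

\textup{(ii)} Suppose that $\fc\subseteq\ft$ is a maximal abelian subalgebra of $\fs$, as can be arranged by conjugating $y$. Let $\Psi$ be the set of roots vanishing on $\fc$. Then $\fc=\Psi^\perp$ and $\dim\fs\le\corank\Psi-\delta(\Psi)$.
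\end{proposition}

\begin{proof}
The slice representation at $y$ is trivial, so $T_yM$ is the sum of $\g/\fs$ and a trivial $\fs$-module. Comparing eigenvalues of $Z$ by Lemma \ref{fixed} gives (i).

For (ii), every $y_i$ lies in the connected group $G^{\fc}$ or in its Lie algebra. The centre of that Lie algebra is $\Psi^\perp$, so $\Psi^\perp$ fixes $y$. It is abelian and contains $\fc$, hence equals $\fc$. Choose $w$ with $y\in P_w$ for $\fc$. Counting non-zero weights of $\fc$ gives
\[
\sum_i|w_i\cN_i\setminus\Psi|=|\Phi\setminus\Psi|-(\dim\fs-\dim\fc),
\]
and so $\delta(\Psi)\le\dim\fc-\dim\fs$.
\end{proof}

A Levi subsystem is conjugate to one generated by simple roots. The space $\fc=\Psi^\perp$ is therefore spanned by $W$-conjugates of fundamental coweights. This gives the tool for Section 6.

\begin{corollary}\label{levels}
If the tuple is singular, there are a fundamental coweight $Z$ and $w_1,\dots,w_L\in W$ such that
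\begin{equation}\label{levelineq}
\sum_i\nu_i(j)\le\nu(j)\qquad\text{for every } j>0 .
\end{equation}
If $\fs$ is not abelian, they can be chosen so that one of the inequalities is strict.
\end{corollary}

\begin{proof}
Apply (\ref{identity}) to one of the coweights spanning $\fc$, after conjugating it into the dominant chamber. If $\fs$ is not abelian, then $\fc$ is not central in $\fs$. One of these coweights is then not central in $\fs$, and for it some $d_j$ is positive.
\end{proof}

\begin{lemma}\label{regular}
The set $\cS$ contains a regular element if and only if $\fs$ is abelian. If it contains none, then $\fs$ contains a conjugate of the subalgebra $su(2)$ attached to some root.
\end{lemma}

\begin{proof}
If $F(y)$ is regular, then $\g_y\subseteq\g_{F(y)}$ is abelian, and so is $\fs$.

Suppose that $\cS$ has no regular element. Choose a principal point $y$ for which $z=F(y)$ has a centralizer of least dimension. This dimension is constant near $y$. Let $\mathfrak z$ be the centre of $\g_z$. By the slice theorem, the elements near $z$ with centralizer of that dimension are the conjugates of $z+v$, or of $z\exp v$, with $v\in\mathfrak z$ small. They form a submanifold with tangent space $\g_z^\perp\oplus\mathfrak z=[\g_z,\g_z]^\perp$. The image of $dF_y$ lies in this space, so $\g_y\supseteq[\g_z,\g_z]$ by Proposition \ref{key}. As $\g_z$ is non-abelian and of maximal rank, $[\g_z,\g_z]$ contains a root subalgebra $su(2)$.
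\end{proof}

\subsection{Proof of Theorem \ref{formula}}

Propositions \ref{lower} and \ref{principal}(ii) give
\[
\dim\fs=\max_\Psi\,(\corank\Psi-\delta(\Psi)).
\]
Subtracting this from $\dim G=\rank\Phi+|\Phi|$ proves (i), by Proposition \ref{key}.

If $\delta(\Psi)\le0$ for some $\Psi$ of corank one, then $\fs\ne0$ by Proposition \ref{lower}. Conversely, if $\fs\ne0$, then summing (\ref{levelineq}) over $j$ gives $\delta(\Phi_Z)\le0$. This proves (ii).

If $\delta(\Psi)<0$, then $\dim\fs>\rank\fs$ by Proposition \ref{lower}, so $\fs$ is not abelian. Conversely, if $\fs$ is not abelian, then Corollary \ref{levels} gives a fundamental coweight $Z$ with $\delta(\Phi_Z)<0$. Lemma \ref{regular} now yields (iii). \qed

\section{Proof of the Classification Theorem}

By Lemmas \ref{noteligible} and \ref{excsing} and Proposition \ref{key}, Theorem \ref{main} will follow once we show that an eligible singular tuple is exceptional. Throughout this section the tuple is eligible and singular, and $Z$ and the $w_i$ satisfy (\ref{levelineq}). We rescale $Z$ as convenient and write $r_i=r(x_i)$.

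\subsection{Types $A_n$ and $C_n$}

We use a counting inequality of Wright \cite{Wr}. Let $a_\lambda,b_\lambda\ge0$ have sums $q,p>0$ with $q+p=N$, and suppose that $a_\lambda+b_\lambda\le s$ for all $\lambda$. Summing the identity
\[
(a_\lambda+b_\lambda)(p^2a_\lambda+q^2b_\lambda)=(pa_\lambda-qb_\lambda)^2+N^2a_\lambda b_\lambda
\]
over $\lambda$ gives
\begin{equation}\label{wright}
\sum_\lambda a_\lambda b_\lambda\le pq\,s/N .
\end{equation}
Equality requires that $pa_\lambda=qb_\lambda$ for all $\lambda$, and that every non-zero $a_\lambda+b_\lambda$ equals $s$.

In $SU(N)$, (\ref{levelone}) and (\ref{wright}) give $\nu_i(1)\ge\nu(1)r_i/N$. By eligibility and (\ref{levelineq}), $\sum_ir_i=N$ and equality holds for each $i$. So all eigenvalues of $x_i$ have the same multiplicity, whence $r_i\ge N/2$. It follows that $L=2$ and that each $x_i$ has two eigenvalues of multiplicity $N/2$. Moreover $a_\lambda=k/2$ is an integer, so $N\ne2$. This is (a).

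In $Sp(n)$, if $k=n$, then (\ref{cmin}) shows that the tuple is in (d). If $k<n$, apply (\ref{wright}) to the numbers $a_\lambda+a_{\bar\lambda}$ and $b_\lambda$, with $q=2k$. Again $\nu_i(1)\ge\nu(1)r_i/N$, so again $L=2$ and each $x_i$ has two eigenvalues of multiplicity $n$. Thus each has type $SU(n)$ or $C_{n/2}\times C_{n/2}$. If both have type $SU(n)$, then $\nu_i(2)\ge\nu(2)-k^2/4>\nu(2)/2$, contrary to (\ref{levelineq}). Otherwise $n$ is even, one of the $c(x_i)$ is $n^2/4$, and the other is at most $n^2/4+n/2$. So the pair is in (d).

\subsection{Types $B_n$ and $D_n$}

For an eigenvalue $\lambda$ of $x_i$ put $q(\lambda)=N-m(\lambda)-2\epsilon_\lambda$, and let $q_i$ be the least of these numbers. Substituting $b_\lambda=m(\lambda)-a_\lambda-a_{\bar\lambda}$ and $p=N-2k$ in (\ref{levelone}) and (\ref{leveltwo}) gives
\begin{align*}
\nu(1)+4\nu(2)&=k(N-2),\\
\nu_i(1)+4\nu_i(2)&=\sum_\lambda a_\lambda q(\lambda)+\sum_{\operatorname{Im}\lambda>0}(a_\lambda-a_{\bar\lambda})^2\ \ge\ kq_i .
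\end{align*}
Hence (\ref{levelineq}) implies
\begin{equation}\label{qsum}
\sum_iq_i\le N-2 .
\end{equation}
If equality holds in (\ref{qsum}), then:
\begin{itemize}
\item[(E)] $\sum_i\nu_i(2)=\nu(2)$, and for each $i$ we have $a_\lambda=a_{\bar\lambda}$ for all $\lambda$, and $q(\lambda)=q_i$ for every eigenvalue $\lambda$ of $w_ix_i$ on $U$.
\end{itemize}
We will also use that $\nu_i(2)>0$ only if $w_ix_i$ has on $U$ either both eigenvalues $1$ and $-1$, or a non-real eigenvalue.

Call $x_i$ \emph{complex} if the minimum $q_i$ is attained only at non-real eigenvalues. In that case $q_i=r_i-1=N-2-\sigma_i$, where $\sigma_i\le n$ is the largest multiplicity of a non-real eigenvalue. Otherwise $q_i=r_i$. All $q_i$ are positive, and they are at least $2$ when $N$ is even. Since $\sum_ir_i\ge N-1$, at least one element is complex.

\smallskip
\emph{Case 1: only $x_1$ is complex.} Equality holds in (\ref{qsum}), so $\sum_{i\ge2}q_i=\sigma_1\le N/2$. By (E), the eigenvalues of $w_1x_1$ on $U$ come in non-real conjugate pairs, so $\nu_1(2)<\nu(2)$. Hence some other element, say $x_2$, has $\nu_2(2)>0$.

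Suppose that both $1$ and $-1$ occur on $U$ for $w_2x_2$. Then $q_2=N-m(1)=N-m(-1)\ge N/2$. This forces $N=2n$, $L=2$ and $\sigma_1=m(1)=m(-1)=n$, which is the second pair in (b).

Otherwise a non-real eigenvalue of $x_2$, of multiplicity $s$ say, attains $q_2$. So does a real eigenvalue, since $x_2$ is not complex. Thus $N-2-s=q_2\ge2s$ and $q_2\le N/2$. For $N\ge7$ the only solution is $N=8$, $q_2=4$, $s=2$. Then $L=2$ and the pair has type $(SU(4),D_2\times SU(2))$, which is in (c).

\smallskip
\emph{Case 2: $x_1$ and $x_2$ are complex, with $\sigma_1\ge\sigma_2$.} Now (\ref{qsum}) reads
\begin{equation}\label{sigma}
\sigma_1+\sigma_2\ge N-2+\sum_{i\ge3}q_i .
\end{equation}

Suppose that the inequality is strict. If $N=2n$, then $L=2$ and $(\sigma_1,\sigma_2)$ is $(n,n)$ or $(n,n-1)$. The first pair is not eligible and the second is in (b). If $N=2n+1$, then $L=2$ and $\sigma_1=\sigma_2=n$. In this case $p$ is odd, and $b_\lambda=(p-1)/2$ for each eigenvalue $\lambda$ on $U$. So $\nu_1(1)+\nu_2(1)=k(p+1)>\nu(1)$, a contradiction.

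Suppose that equality holds, so that (E) applies and $\sigma_2\ge N-2-n$. If $x_i$, for $i=1$ or $2$, has two conjugate pairs of eigenvalues of multiplicity $\sigma_i$, then $2\sigma_2\le n$. This forces $N=8$, $L=2$ and $(\sigma_1,\sigma_2)=(4,2)$. The pair has type $(SU(4),SU(2)\times SU(2))$, and it is in (c) by ($*$).

Otherwise each of $w_1x_1$ and $w_2x_2$ has exactly two eigenvalues on $U$, conjugate and of multiplicity $k/2$. Then
\[
\nu_1(2)+\nu_2(2)=2\nu(2)-k^2/2=\nu(2)-k/2 .
\]
So some other element, say $x_3$, has $\nu_3(2)>0$. By (E), either $q_3\ge N/2$ or $q_3$ is attained at a non-real eigenvalue. In both cases $q_3\ge N-2-n$. On the other hand, (\ref{sigma}) gives $q_3\le2n-N+2$. For $N\ge7$ this is possible only if $N=8$, $L=3$ and all three elements have type $SU(4)$. By ($*$), the triple is in (c).

\subsection{Types $E_6$, $E_7$ and $E_8$}

By (\ref{second}) and (\ref{levelineq}) we have $\sum_ir_i\le h$, so eligibility forces equality. Thus equality holds at every level in (\ref{levelineq}). Moreover, $Z$ lies in the span of the components of $w_i\Phi_i$ with Coxeter number $h(x_i)$. By (\ref{components}), the possibilities for these components are:
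\[
\begin{array}{ll}
E_6:&(D_5,A_3),\ (D_4,D_4),\ (D_4,A_5),\ (A_5,A_5),\ (D_5,D_5,D_5);\\
E_7:&(E_6,A_5),\ (E_6,D_4),\ (D_6,D_5),\ (D_6,A_7),\ (E_6,E_6,E_6);\\
E_8:&(E_7,D_7),\ (E_7,E_6).
\end{array}
\]
In each case $w_i\Phi_i$ has just one component $\Xi_i$ with Coxeter number $h(x_i)$. For $A_3$ in $E_6$, this is because every subdiagram $A_3$ of the extended diagram contains the branch node. In the other cases the rank is too small to allow two.

For a system $\Xi$ whose span contains $Z$, put $Q(\Xi)=|Z|^{-4}\sum_{\alpha\in\Xi}\alpha(Z)^4$. Multiplying the equalities (\ref{levelineq}) by $j^4$ and summing gives
\begin{equation}\label{fourth}
\sum_iQ(\Xi_i)=(L-1)Q(\Phi).
\end{equation}
The only invariants of degree $4$ of $W(E_l)$ are the multiples of $|Z|^4$ \cite{Bo}. Evaluating at a root gives $Q(E_l)=h(E_l)+6$, that is,
\[
Q(E_6)=18,\qquad Q(E_7)=24,\qquad Q(E_8)=36 .
\]
For $D_l$ and $A_{l-1}$, write $Z=(z_1,\dots,z_l)$ in standard coordinates and put $\tau=\sum z_a^4/(\sum z_a^2)^2\ge1/l$. Direct expansion gives
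\[
Q(D_l)=12+(4l-16)\tau,\qquad Q(A_{l-1})=6+2l\tau .
\]
So $Q(A_{l-1})\ge8$, $Q(D_4)=12$, and $Q(D_l)>12$ for $l\ge5$. For every entry of the list other than $(A_5,A_5)$ and $(D_6,A_7)$, the left side of (\ref{fourth}) exceeds the right side. The two remaining entries are those in (e).

\subsection{Types $F_4$ and $G_2$}\label{FG}

Here we need only the consequence $\sum_i\nu_i\le\nu$ of (\ref{levelineq}).

The long roots of $F_4$ are $\pm e_a\pm e_b$. The short roots form three frames: the $\pm e_a$, and the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even, or with an odd, number of minus signs. A subsystem $B_4$ consists of the long roots and one frame. Up to $W$ and scaling, the fundamental coweights are the four vectors in the following table. Its first three rows of numbers are direct counts.
\[
\begin{array}{l|cccc}
Z&(1,1,0,0)&(2,0,0,0)&(2,1,1,0)&(2,2,2,0)\\ \hline
\nu&15&15&20&20\\
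\text{roots with }\alpha(Z)>0\text{ in each frame}&2,2,2&1,4,4&3,3,3&3,4,4\\
\nu_i\text{ for type }B_4&4&\ge5&6&\ge7\\
\nu_i\text{ for any other type}&\ge8&\ge8&\ge11&\ge11
\end{array}
\]
In the four columns, the roots take integer values on $Z$ of absolute value at most $2$, $2$, $3$ and $4$.

We verify the last row. We must show that at most $7$, $7$, $9$ and $9$ roots of $w_i\Phi_i$, respectively, are positive on $Z$. By the extended diagram, the only types other than $B_4$ with more than $7$ positive roots are $B_3$ and $C_3$, with $9$, and $A_1\times C_3$, with $10$. Choose a base of $w_i\Phi_i$ on which $Z\ge0$. The highest root of $B_3$ or $C_3$ has coefficients $1,2,2$ in some order. As these sum to $5$, $Z$ vanishes on a simple root, and this settles the last two columns.

In the first two columns $Z$ vanishes on at least two simple roots of $B_3$ or $C_3$, leaving at most $7$ positive roots. If exactly $7$ are left in $C_3$, then $Z$ equals $1$ on the middle simple root and $0$ on the others. Its projection on the span of $C_3$ then has squared length $4\ge|Z|^2$. So $Z$ lies in that span and vanishes on the factor $A_1$. This proves the last row.

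The table shows that $\sum_i\nu_i>\nu$ in three situations: two elements are not of type $B_4$; two are of type $B_4$ and a third is not; or four are of type $B_4$. So the tuple is the triple in (f), or a pair with $\Phi_1$ of type $B_4$.

Suppose, for such a pair, that $|\Phi_2|\le8$. Then $\nu_2\ge\nu-4$. So $Z$ is the long root in the first column, $|\Phi_2|=8$, and no root of $w_2\Phi_2$ vanishes on $Z$. By the extended diagram, $\Phi_2$ has type $B_2$ or $A_2\times A_1$. Type $B_2$ is impossible, since its highest root has height $3$. In the other case the highest root of $A_2$ takes the value $2$ on $Z$, so it equals $Z$. But then the factor $A_1$ vanishes on $Z$, a contradiction. Hence $|\Phi_2|\ge10$, and the pair is in (f).

In $G_2$ we have $\nu=5$, and at least two of the five roots positive on $Z$ are short. The possible $\Phi_i$ are the system $A_2$ of long roots, $A_1\times A_1$, and systems with at most one positive root. For these, $\nu_i$ is at least $2$, $3$ and $4$, respectively. So $\sum_i\nu_i\le5$ only for the pairs in (g).

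This completes the proof of Theorem \ref{main}. \qed

\section{Applications}

\subsection{Consequences of the Main Theorems}

Restricting Theorem \ref{main} to Levi subsystems gives a short list.

\begin{corollary}
In an exceptional Lie algebra, a convolution of two or more non-trivial orbital measures is absolutely continuous, except for the pairs of the following types.
\begin{itemize}
\item In $E_6$: $(A_5,A_5)$, and $D_5$ paired with $D_5$, $A_5$, $D_4$, $A_4\times A_1$ or $A_4$.
\item In $E_7$: $(D_6,D_6)$, and $E_6$ paired with $E_6$, $D_6$, $D_5\times A_1$, $D_5$ or $A_6$.
\item In $E_8$: $(E_7,E_7)$.
\end{itemize}
\end{corollary}

In the simply laced types, Theorem \ref{formula}(iii) reduces to one inequality.

\begin{corollary}\label{ADE}
In types $A$, $D$ and $E$, the set $\cS$ contains a regular element if and only if $\sum_i(h-h(x_i))\ge h-1$.
\end{corollary}

\begin{proof}
If the sum is at most $h-2$, then every $h(x_i)$ is positive and (\ref{theta}) gives $\sum_i\nu_i<\nu$. By Corollary \ref{test} and Lemma \ref{regular}, $\cS$ has no regular element.

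Conversely, suppose that it has none. By Lemma \ref{regular} we may apply (\ref{identity}) with $Z$ a root and $d_2=1$. Multiplying by $j^2$, summing, and using (\ref{second}), we obtain $2\sum_i(h-h(x_i))\le2h-4$.
\end{proof}

In $su(n)$, $sp(n)$ and $so(2n+1)$, a matrix is regular exactly when its eigenvalues are distinct. For these algebras Theorem \ref{formula}(iii) answers the question on distinct eigenvalues raised in \cite{GH}. In $so(2n)$ a regular matrix may have a double eigenvalue $0$, and one more condition is needed.

\begin{corollary}
In $so(2n)$, $n\ge4$, the sum $\cS$ contains a matrix with distinct eigenvalues if and only if $\sum_i(h-h(x_i))\ge h-1$ and the ranks of the matrices $x_i$ sum to at least $2n$.
\end{corollary}

\begin{proof}
If the ranks sum to less than $2n$, every element of $\cS$ has the eigenvalue $0$, necessarily with even multiplicity. So both conditions are necessary.

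Suppose that the first condition holds but no element of $\cS$ has distinct eigenvalues. Choose a principal point $y$ with $F(y)$ regular. The Pfaffian of $F$ vanishes near $y$. So the gradient of the Pfaffian at $F(y)$ lies in $\g_y$, by Proposition \ref{key}. This gradient is a non-zero generator of the rotations of the plane $\ker F(y)$. After conjugating and rescaling, we may take it to be $Z=(1,0,\dots,0)$.

By (\ref{identity}), $\sum_i\nu_i(1)\le2n-2$. Since $F(y)$ is orthogonal to $Z$, the first coordinates of the $w_ix_i$ sum to zero. If that of $w_ix_i$ is zero, then $\nu_i(1)$ is the rank of $x_i$. If not, then $\nu_i(1)\ge n-1$, with equality only for type $SU(n)$. So either all these coordinates vanish and the ranks sum to at most $2n-2$, or the tuple is a pair of type $(SU(n),SU(n))$. That pair violates the first condition, so the second condition fails.
\end{proof}

\subsection{The $L^2$-singular dichotomy on compact Lie groups}

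Let $|A|=\prod_{\alpha>0}|1-e^{\alpha}|$, a function on $T$.

\begin{theorem}\label{Ltwo}
Let $x_1,\dots,x_L\in T$. If $\mu_{x_1}*\cdots*\mu_{x_L}$ is not singular, then it has a density $f$, and $|A|f$ is essentially bounded on $T$. Consequently $f\in L^2(G)$, and indeed $f\in L^p(G)$ for $1\le p<2+2/h$.
\end{theorem}

The Lie algebra version is due to Hare and He \cite{HH}, who also transferred it to the conjugacy classes whose annihilating roots come from the Lie algebra. For $SU(n)$ the $L^2$ statement is in \cite{Wr}. The proof below rests on the piecewise polynomial nature of multiple Bernoulli series, which is familiar from the volumes of moduli spaces of flat connections \cite{AMW}, \cite{Sz}.

\begin{proof}
The density exists by Proposition \ref{key}. Passing to a finite cover, we may assume that $G$ is simply connected. For a regular weight $\lambda$ put
\[
A_\lambda=\sum_{w\in W}\operatorname{sgn}(w)e^{w\lambda},\quad A=A_\rho,\quad \chi_\lambda=\frac{A_\lambda}{A},\quad
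\pi(\lambda)=\prod_{\alpha>0}\langle\lambda,\alpha^\vee\rangle,\quad d_\lambda=\frac{\pi(\lambda)}{\pi(\rho)},
\]
where $\rho$ is half the sum of the positive roots. For regular dominant $\lambda$, $\chi_\lambda$ is an irreducible character of degree $d_\lambda$, and
\[
\int\chi_\lambda\,d\mu=d_\lambda^{1-L}\prod_i\chi_\lambda(x_i).
\]
Let $D$ be the distribution on $T$ for which $\langle D,e^\lambda\rangle$ equals the right side when $\lambda$ is regular, and is $0$ otherwise. It is alternating under $W$. Expanding a smooth class function $\psi$ in characters gives $\int\psi\,d\mu=|W|^{-1}\langle D,A\psi\rangle$. Every smooth alternating function supported in the regular part of $T$ has the form $A\psi$. So the Weyl integration formula shows that $D=\overline Af$ on the regular part.

Apply l'H\^opital's rule along a line through $x_i$ in a regular direction. It expresses $\chi_\lambda(x_i)$ as a finite sum of terms $P(\lambda)e^\lambda(t)$, with $P$ a polynomial and $t\in T$ both independent of $\lambda$. Therefore $D$ is a finite linear combination of translates of derivatives of the distribution $B$ defined by
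\[
\langle B,e^\lambda\rangle=\pi(\lambda)^{-L}\ \text{ for regular }\lambda,\qquad \langle B,e^\lambda\rangle=0\ \text{ otherwise}.
\]

For $\alpha>0$, let $\beta_\alpha$ be the image of the measure $(u-\frac12)\,du$ on $[0,1]$ under $u\mapsto\exp(2\pi u\alpha^\vee)$. The integral of $e^\lambda$ against $\beta_\alpha$ is a fixed constant times $\langle\lambda,\alpha^\vee\rangle^{-1}$ if $\langle\lambda,\alpha^\vee\rangle\ne0$, and is $0$ otherwise. So $B$ is a constant multiple of the convolution of all the $\beta_\alpha$, each taken $L$ times. In other words, $B$ is the image of a polynomial density on a cube under a linear map onto $\ft$, followed by $\exp$.

The image in $\ft$ has a compactly supported density. This density is a polynomial on each component of the complement of finitely many affine hyperplanes. Indeed, over such a component the fibres are polytopes of one combinatorial type, whose vertices depend affinely on the base point. It follows that $D$ coincides with a bounded function outside a closed null subset of $T$. Hence $|A|f$ is essentially bounded.

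By the Weyl integration formula, $\int_Gf^p\le C\int_T|A|^{2-p}$. This is finite for $p=2$. Stanton and Tomas \cite{ST} proved that $\int_T|A|^{-\varepsilon}<\infty$ for $\varepsilon<2\rank G/(\dim G-\rank G)=2/h$, which gives the remaining exponents.
\end{proof}

\begin{remark}
When $-1\in W$, the exponent $2+2/h$ cannot be improved. Take $G$ adjoint. The involution of $G$ corresponding to the split real form is then conjugation by an element $x$ of order two, and we may assume that it inverts $T$. Let $H$ be the centralizer of $x$. In the decomposition $G=HTH$, Haar measure has radial density proportional to $|A(t^2)|$ \cite[Ch.~I, \S5]{He}. For $g\in HtH$ the product $x\cdot gxg^{-1}$ is conjugate to $t^{-2}$. So $\mu_x*\mu_x$ has density proportional to $1/|A|$. Near the identity $|A|$ is comparable to a homogeneous function of degree $|\Phi|/2$, and hence this density is not in $L^{2+2/h}(G)$.
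\end{remark}

\end{document}
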